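\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\EE}{{\sf E}}
\newcommand{\PP}{{\sf P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Weyl asymptotics with an almost optimal remainder for randomly
perturbed non-selfadjoint operators}
\author{Claude}
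\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hager and Sj\"ostrand proved a Weyl law, with remainder
$\cO(h^{\frac12-n}|\ln h|^{\frac12})$ at best, for small Gaussian perturbations
of non-selfadjoint $h$-pseudodifferential operators on $\R^n$. For $n\ge2$,
the same operators and a coupling constant of polynomial size, we obtain the
remainder $\cO(h^{1-n-\eta})$ for every $\eta>0$. The exponent $1-n$ is
optimal. We also prove the Weyl law without any non-degeneracy condition on the
symbol.
\medskip

\centerline{\bf R\'esum\'e}\medskip
Pour $n\ge 2$ et un couplage de taille polynomiale, nous obtenons le reste
$\cO(h^{1-n-\eta})$, pour tout $\eta>0$, dans la loi de Weyl probabiliste de
Hager et Sj\"ostrand. L'exposant $1-n$ est optimal. Nous \'etablissons aussi la
loi de Weyl sans hypoth\`ese de non-d\'eg\'en\'erescence sur le symbole.
\end{abstract}

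\tableofcontents

\section{Introduction}\label{int}

This paper is about the remainder in the probabilistic Weyl law of M.~Hager and
J.~Sj\"ostrand \cite{HaSj}, which extended the one-dimensional results of
\cite{Ha} to all dimensions. Up to a logarithm, their remainder is $h^{1/2}$
times the main term. For selfadjoint operators the corresponding factor is $h$.
We show that in dimension $n\ge2$ this gap can be closed, up to an arbitrarily
small power of $h$.

The setting is that of \cite{HaSj}. An order function on $\R^{2n}$ is a function
$m>0$ with $m(\rho)\le C\langle\rho-\rho'\rangle^{N_0}m(\rho')$, and $S(m)$
consists of the smooth functions all of whose derivatives are $\cO(m)$. Let
$m\ge1$ and
\begin{equation}\label{int.1}
P\sim p+hp_1+\dots\ \hbox{ in }S(m),\qquad |p-z_0|\ge m/C\ \hbox{ for some }
z_0\in\CC .
\end{equation}
The same letter denotes the $h$-Weyl quantization of $P$, a closed operator in
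$L^2(\R^n)$. Let $\Sigma$ be the closure of the range of $p$, and $\Sigma_\infty$
the set of limit points of $p$ at infinity. We fix a simply connected domain
$\Omega\Subset\CC\setminus\Sigma_\infty$ with $\Omega\not\subset\Sigma$.

Let $\wh m,\wt m\le1$ be square integrable order functions, one of them
integrable, and let $\wh S\in S(\wh m)$, $\wt S\in S(\wt m)$ be elliptic. Given
orthonormal bases $(\wh e_j)$, $(\wt e_k)$ of $L^2$ and independent complex
${\cal N}(0,1)$ variables $\alpha_{j,k}$, put
\begin{equation}\label{int.2}
P_\delta=P+\delta Q_\omega,\qquad
Q_\omega=\wh S\circ\sum_{j,k}\alpha_{j,k}(\omega)\,\wh e_j\wt e_k^{\,*}\circ\wt S .
\end{equation}
Let $N(P_\delta,\Gamma)$ be the number of eigenvalues of $P_\delta$ in
$\Gamma\Subset\Omega$, counted with algebraic multiplicity. We want to estimate
\[
R(\Gamma)=\Big|N(P_\delta,\Gamma)-\frac1{(2\pi h)^n}\vol p^{-1}(\Gamma)\Big| .
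\]
We call $z$ a \emph{regular value} if
\begin{equation}\label{int.3}
dp,\ d\overline p\ \hbox{ are linearly independent at all points of }p^{-1}(z).
\end{equation}

For a selfadjoint operator and an interval with non-critical end points, the
remainder in the Weyl law is $\cO(h^{1-n})$; see \cite{DiSj}. Theorem 1.1 of
\cite{HaSj} says that if $\partial\Gamma$ is $C^2$ and consists of regular
values, if $0<\delta\ll h^{3n+1/2}$ and if $h\ln(1/\delta)\ll\epsilon\ll1$, then
\begin{equation}\label{int.4}
R(\Gamma)\le C\sqrt\epsilon\,h^{-n}\quad\hbox{with probability}\quad
\ge1-C\epsilon^{-1/2}e^{-\frac\epsilon2(2\pi h)^{-n}}.
\end{equation}
The best case is that of polynomially small $\delta$, where one gets
$\cO(h^{\frac12-n}|\ln h|^{\frac12})$.

The theory has since been extended to random potentials by Sj\"ostrand
\cite{Sj1,Sj2}, to quantized tori by T.~Christiansen--M.~Zworski \cite{ChZw},
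M.~Vogel \cite{Vo2} and N.~Bertoni \cite{Bert}, to Berezin--Toeplitz operators by
I.~Oltman \cite{Ol}, and to rough symbols by L.~No\"el \cite{No}. These works
allow other operators, other kinds of noise or larger couplings. As far as we
know, none of them gives a relative error below $h^{1/2}$. For instance,
\cite[Corollary 4]{Vo2} gives $h^{1/2}|\ln h|$ under \eqref{int.3}. Finer
information, on the mean density and on local statistics, is available when
$n=1$; see \cite{Vo1,NoVo}.

Our main result is proved in Section \ref{sa}.

\begin{theo}\label{th1}
Let $n\ge2$, and let $\Gamma\Subset\Omega$ be an open set whose boundary is
Lipschitz and consists of regular values. Let $M>0$ and $0<\eta<1$. There is a
constant $C>0$ such that for $0<h\le1/C$ and
\begin{equation}\label{int.5}
h^M\le\delta\le\frac{h^{n/2}}{C\sqrt{\ln(1/h)}},
\end{equation}
we have
\[
\Big|N(P_\delta,\Gamma)-\frac1{(2\pi h)^n}\vol p^{-1}(\Gamma)\Big|\le Ch^{1-n-\eta}
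\]
with probability $\ge1-\exp(-h^{2-n-2\eta})$.
\end{theo}

Example \ref{ex} shows that the remainder is not $o(h^{1-n})$ in general.
Nothing is assumed about the Poisson bracket $\{p,\overline p\}$ or its zero set.
The theorem is the case $r=h^{1-\eta}$ of the next one, which treats all sets at
once and in every dimension. We write $(\partial\Gamma)_r=\partial\Gamma+D(0,r)$.

\begin{theo}\label{th2}
Let $n\ge1$, let $K_0\subset K\subset\Omega$ be compact, and assume that $K_0$
consists of regular values. Let $M>0$ and $0<\eta<1$. There is a constant $C>0$
with the following property. If $0<h\le1/C$, if $\delta$ satisfies \eqref{int.5}
and if
\begin{equation}\label{int.6}
\max\big(h^{1-\eta},\,h^{n/2}\sqrt{\ln(1/h)}\big)\le r\le1/C,
\end{equation}
then with probability $\ge1-\exp(-r^2h^{-n})$ we have
\[
R(\Gamma)\le Ch^{-n}\area\,(\partial\Gamma)_r
\]
for all Borel sets $\Gamma\subset K$ with $\partial\Gamma\subset K_0$.
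\end{theo}

With $r=\sqrt\epsilon$ this is \eqref{int.4}, where for $n\ge2$ the parameter
$\epsilon$ may now be as small as $h^{2-2\eta}$. For $n\ge 2$ it also gives Weyl
asymptotics in all discs of radius $\gg h^{1-\eta}$ contained in
$K_0\cap p(\R^{2n})$.

Two limitations should be stated. When $n=1$ we enlarge the class of sets and the
upper bound on $\delta$, but the size of the remainder is that of \cite{HaSj}.
Moreover, we do not improve \eqref{int.4} when $\delta$ is smaller than every
power of $h$.

When $\partial\Gamma$ contains critical values, Theorem 1.2 of \cite{HaSj}
assumes that $\vol\{|p-z|^2\le t\}=\cO(t^\kappa)$ for some $\kappa>0$, uniformly
for $z$ near $\partial\Gamma$. A condition of this kind is also imposed in
\cite{ChZw,Vo2,Ol,No,Bert}. In Section \ref{gc} we show that in the present
setting it is not needed for the Weyl law.

\begin{theo}\label{th3}
Let $n\ge1$, let $K\subset\Omega$ be compact and let $0<\eta<1$. There is a
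constant $C>0$ such that if $0<h\le1/C$, $0<\delta<1$ and
\[
h^{1-\eta}\ln(1/\delta)+\delta^2h^{-n}\le\epsilon\le1/C,
\]
then with probability $\ge1-\exp(-\epsilon h^{-n})$ we have
\[
R(\Gamma)\le\frac C{h^n}\Big(\vol p^{-1}\big((\partial\Gamma)_r\big)
+\frac{\epsilon}{r^2}\ln\frac1\epsilon\Big)
\]
for all Borel sets $\Gamma\subset K$ and all $0<r\le1/C$.
\end{theo}

Thus $R(\Gamma)=o(h^{-n})$ with probability tending to $1$, as soon as
$p^{-1}(\partial\Gamma)$ has measure zero and
$\exp(-h^{-c})\le\delta=o(h^{n/2})$ for some $c<1$.

As in \cite{Ha,HaSj}, we count the zeros of a determinant and study that
determinant through singular values, an idea which goes back to V.~Girko
\cite{Gi}. The operator $P-z$ can have about $h^{1-n}$ very small singular
values. If their contribution to the logarithm of the determinant is treated as
an error, one is led to \eqref{int.4}. We proceed differently on two points.
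\smallskip

\noindent
We use no Grushin problem. Two Gaussian integrals show that the logarithm of the
determinant equals a deterministic function of $z$, up to a logarithmic error.
This function includes the contribution of the small singular values.
\smallskip

\noindent
We do not compute that contribution, but show that it varies slowly. A smoothed
count of the small singular values changes by only $\cO(h^{2-n-\eta})$ when $z$
moves by $h$ (Theorem \ref{st2}). This is the main step. The variation of the
count is bounded by localized indices of some model operators. By a convexity
argument, these indices are in turn bounded by a small multiple of the variation
of the count.

\section{Framework and regularized determinants}\label{fr}

Symbols may depend on $h$ and on other parameters. All bounds are uniform in
these, and $h$ is small. We put $\ell=\ln(1/h)$, and $L$ denotes Lebesgue
measure.

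We use the following standard facts (\cite[Chapters 7--9]{DiSj},
\cite[Chapters 4, 8]{Zw}). For $0\le\varrho<1/2$, let $S_\varrho(m)$ be defined
by the estimates $|\partial^\alpha a|\le C_\alpha h^{-\varrho|\alpha|}m$. If
$a\in S_\varrho(m_1)$ and $b\in S_\varrho(m_2)$, then $a^wb^w$ has the symbol
$a\#b\sim ab+\frac h{2i}H_ab+\dots$. The term in $h^k$ contains $k$ derivatives
of each factor, and the remainder after $k$ terms is $\cO(h^{k(1-2\varrho)})$ in
$S_\varrho(m_1m_2)$. Symbols in $S_\varrho(1)$ give uniformly bounded operators.
An operator with an elliptic symbol in $S(m)$ has an inverse with symbol in
$S(1/m)$. If the order function is integrable, the trace norm is $\cO(h^{-n})$.
If $m_1m_2$ is integrable, $\tr a^wb^w=(2\pi h)^{-n}\int ab\,d\rho$.

Choose a connected open set $\wt\Omega$ with
$K\subset\wt\Omega\Subset\Omega$ and $\wt\Omega\not\subset\Sigma$. By
\cite[Section 3]{HaSj}, $\sigma(P)\cap\wt\Omega$ is discrete, and there is a
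symbol $\wt p$ with $\wt p-p\in C_0^\infty$ and $|\wt p-z|\ge m/C$ for
$z\in\wt\Omega$. Put $\wt P=P+\wt p-p$. Almost surely $Q_\omega$ is of trace
class, and its law does not depend on the two bases in \eqref{int.2}
(\cite[Sections 8, 13]{HaSj}). The function
\[
F_\delta(z)=\det\big((\wt P-z)^{-1}(P_\delta-z)\big)
\]
is holomorphic in $\wt\Omega$. Unless it vanishes identically, its zeros are the
eigenvalues of $P_\delta$, with the same multiplicities.

We absorb $\wh S$ and $\wt S$ into the operator. Let $\mu=m/(\wh m\wt m)$, so
that $\mu\ge1$ and $1/\mu$ is integrable, and put
\[
A_z=\wh S^{-1}(P-z)\wt S^{-1},\qquad \wt A_z=\wh S^{-1}(\wt P-z)\wt S^{-1}.
\]
The symbols $a_z,\wt a_z$ of these operators are affine in $z$. Modulo $\cO(h)$
in $S(\mu)$ they are equal to
\[
a_z^0=(p-z)/(\wh S\wt S),\qquad \wt a_z^0=(\wt p-z)/(\wh S\wt S).
\]
The symbol $\wt a_z$ is elliptic, and $a_z-\wt a_z$ is bounded in the Schwartz
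space. Consider the following conditions on a symbol $b$:
\begin{itemize}
\item[(E)] $b$ is bounded in $S(\mu)$, and $|b(\rho)|\ge\mu(\rho)/C$ for
$|\rho|\ge C$;
\item[(R)] $|db\wedge d\overline b|\ge1/C$ on the set where $|b|\le1/C$.
\end{itemize}
They are stable under complex conjugation and under small perturbations in
$S(\mu)$. The symbols $a_z^0$ and $a_z$ satisfy (E) for $z\in\wt\Omega$. If $K_0$
is as in Theorem \ref{th2}, they satisfy (R) for $z$ in a fixed neighborhood
$\Omega_0\subset\wt\Omega$ of $K_0$.

Under (E), $B=b^w$ is a closed Fredholm operator whose domain is the Sobolev
space $H(\mu)$, and $B^*=\overline b^w$. For $t>0$ and real $\chi\in S(1)$ we set
\begin{equation}\label{fr.1}
\begin{gathered}
E_t(B)=t(B^*B+t)^{-1},\qquad \nu_t(B)=\tr E_t(B),\\
\iota_t(B,\chi)=\tr\chi^w\big(E_t(B)-E_t(B^*)\big).
\end{gathered}
\end{equation}
Thus $\nu_t(B)$ is a smoothed count of the singular values below $\sqrt t$. It
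increases with $t$, while $\nu_t(B)/t$ decreases, and $\nu_1(B)=\cO(h^{-n})$. The
quantity $\iota_t(B,\chi)$ is a localized index: since $B^*B$ and $BB^*$ have the
same non-zero eigenvalues,
\begin{equation}\label{fr.2}
\iota_t(B,1)=\operatorname{ind}B\quad\hbox{is independent of }t .
\end{equation}

Finally we introduce
\[
U_t(z)=\ln\det\big((\wt A_z^*)^{-1}(A_z^*A_z+t)\wt A_z^{-1}\big),\qquad
W_t(z)=\frac1{(2\pi h)^n}\int\ln\frac{|a_z^0|^2+t}{|\wt a_z^0|^2}\,d\rho .
\]
Since $\wh S^{-1}(P-\wt P)$ is of trace class, the identity
$\det(1+XY)=\det(1+YX)$ gives $\det(A_z\wt A_z^{-1})=F_0(z)$. Hence, if
$z\notin\sigma(P)$ and $s_1\le s_2\le\dots$ are the singular values of $A_z$,
\begin{equation}\label{fr.3}
U_t(z)=\ln|F_0(z)|^2+\sum_j\ln(1+t/s_j^2),\qquad t\partial_tU_t(z)=\nu_t(A_z).
\end{equation}
The second identity extends to all $z\in\wt\Omega$ by continuity.

For $t=1$, the operator in the definition of $U_t$ is $1+X$, where $X$ has the
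symbol $(|a^0_z|^2+1)/|\wt a^0_z|^2-1+\cO(h)$ in $S(\mu^{-2})$. The operators
$1+sX$, $0\le s\le1$, are uniformly elliptic. Applying the calculus to
$U_1=\int_0^1\tr\big((1+sX)^{-1}X\big)ds$ and to its $z$-derivatives, we get
\begin{equation}\label{fr.4}
|U_1-W_1|+|\nabla_z(U_1-W_1)|=\cO(h^{1-n})\quad\hbox{in }\wt\Omega .
\end{equation}
The integrand of $W_0$ is $\ln|(p-z)/(\wt p-z)|^2$. So if $F_\delta\not\equiv0$,
we have in $\wt\Omega$, as in \cite[Section 10]{HaSj},
\begin{equation}\label{fr.5}
\frac1{4\pi}\Delta\big(\ln|F_\delta|^2-W_0\big)
=N(P_\delta,\cdot)-\frac1{(2\pi h)^n}\,p_*(d\rho).
\end{equation}

\section{Determinants of shifted Gaussian matrices}\label{ga}

The next estimate is independent of the dimension and of the norm of the shift.
Integral formulas of the kind used in its proof are familiar in random matrix
theory; see Y.~Fyodorov and B.~Khoruzhenko \cite{FyKh}. The quantity $\Phi$ is a
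finite-dimensional version of the Fuglede--Kadison determinant of a circular
perturbation; see P.~Zhong \cite{Zh}. A deterministic equivalent for more general
noise, with a larger error, is due to Vogel and O.~Zeitouni \cite{VoZe}.

\begin{prop}\label{ga1}
Let $A$ be an $N\times N$ matrix with singular values $s_1\le\dots\le s_N$, and
let $\Lambda\ge2$ satisfy $s_1\le\Lambda$ and $\sum(1+s_j^2)^{-1/2}\le\Lambda$.
Put
\[
\Phi=\sup_{t\ge1}\big(\ln\det(A^*A+t)-t\big).
\]
If $G$ has independent complex ${\cal N}(0,1)$ entries, then
\[
\EE\exp\Big(\frac14\Big|\ln|\det(A+G)|^2-\Phi\Big|\Big)\le C\Lambda^3,
\]
where $C$ is a universal constant.
\end{prop}

\begin{proof}
By unitary invariance we may take $A=\operatorname{diag}(s_j)$. Put $X=A+G$ and
$f(t)=\ln\det(A^*A+t)$. For $t\ge1$ we have $f'(t)\le\Lambda t^{-1/2}$. Hence the
supremum is attained at some $t_*\in[1,\Lambda^2]$, and
\begin{equation}\label{ga.1}
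f(t)-t\le\Phi+1-\tfrac12(t-4\Lambda^2)_+,\qquad t\ge0 .
\end{equation}

We first estimate a positive moment. The principal minors of $G$ are mutually
orthogonal random variables, and those of order $k$ have second moment $k!$. If
$e_k$ denotes the elementary symmetric polynomials, then for $\tau>0$
\[
\EE|\det(A+\sqrt\tau G)|^2=\sum_kk!\,\tau^ke_{N-k}(s_1^2,\dots,s_N^2)
=\int_0^\infty e^{f(\tau t)-t}dt .
\]
The middle expression is $\ge\det(A^*A+\tau)$. Apply this inequality with $X$ in
place of $A$, with an independent copy $G'$ of $G$, and with
$\tau=\Lambda^{-2}$. Since $G+\sqrt\tau G'$ has the law of $\sqrt{1+\tau}\,G$, we
get from \eqref{ga.1}
\begin{equation}\label{ga.2}
\EE\det(X^*X+\tau)\le\int_0^\infty e^{f((1+\tau)t)-t}dt
\le\int_0^\infty e^{f(t)-t+\tau t}dt\le C\Lambda^2e^\Phi .
\end{equation}

Next we estimate a negative moment. Let $0<\epsilon\le1$. For $v\in\CC^N$, the
vector $Xv$ is Gaussian with mean $Av$ and covariance $|v|^2$ times the
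identity. Therefore
\begin{align*}
\EE\det(X^*X+\epsilon)^{-1}&=\pi^{-N}\int\EE\,e^{-|Xv|^2-\epsilon|v|^2}L(dv)\\
&=\pi^{-N}\int(1+|v|^2)^{-N}e^{-|Av|^2/(1+|v|^2)-\epsilon|v|^2}L(dv)\\
&=\pi^{-N}\int_{|w|<1}e^{-|Aw|^2}\,y\,e^{-\epsilon(y-1)}L(dw).
\end{align*}
In the last step $y=(1-|w|^2)^{-1}$ and $v=y^{1/2}w$, so that
$L(dv)=y^{N+1}L(dw)$. On the unit ball we have
$ye^{-\epsilon(y-1)}\le e\,\epsilon^{-1/2}y^{1/2}$ and $1\le e^{t_*-t_*|w|^2}$.
The last line is thus at most
\[
e\,\epsilon^{-1/2}e^{-\Phi}\,\EE\big(1_{|\xi|<1}(1-|\xi|^2)^{-1/2}\big),
\]
where $\xi$ is a centered Gaussian vector with covariance $(A^*A+t_*)^{-1}$. Now
$|\xi|^2$ is a sum of independent exponential variables, one of which has rate
$s_1^2+t_*\le2\Lambda^2$. Its density is therefore $\le2\Lambda^2$, and
\begin{equation}\label{ga.3}
\EE\det(X^*X+\epsilon)^{-1}\le C\Lambda^2\epsilon^{-1/2}e^{-\Phi}.
\end{equation}

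Put $Y=e^{-\Phi}|\det X|^2$ and $Y'=e^{-\Phi}\det(X^*X+\tau)\ge Y$. Given
$0<x\le1$, take $\epsilon=\tau x^{4/3}$. The polynomial
$\epsilon\mapsto\det(X^*X+\epsilon)$ has non-negative coefficients, so
\[
e^{-\Phi}\det(X^*X+\epsilon)\le Y+x^{4/3}Y'.
\]
If $Y\le x$, then either $Y'\ge x^{-1/3}$ or the left hand side is $\le2x$. By
\eqref{ga.2}, \eqref{ga.3} and Markov's inequality,
$\PP(Y\le x)\le C\Lambda^3x^{1/3}$. Hence $\EE Y^{-1/4}\le C\Lambda^3$. Finally
$\EE Y^{1/4}\le1+\EE Y'\le C\Lambda^2$.
\end{proof}

We return to $P_\delta$ and define
\begin{equation}\label{ga.4}
\Phi(z)=\sup_{t\ge\delta^2}\big(U_t(z)-t/\delta^2\big).
\end{equation}

\begin{prop}\label{ga2}
Let $0<\delta\le1$. Almost surely $F_\delta\not\equiv0$. For every non-empty open
set $D\subset\wt\Omega$ and every $x>0$,
\begin{equation}\label{ga.5}
\PP\Big(\frac1{\area D}\int_D\big|\ln|F_\delta|^2-\Phi\big|\,L(dz)\ge x\Big)
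\le C(h^n\delta)^{-3}e^{-x/4}.
\end{equation}
\end{prop}

\begin{proof}
Fix $z\in\wt\Omega\setminus\sigma(P)$. Choose the bases in \eqref{int.2} so that
\[
A_z^{-1}=\wt S(P-z)^{-1}\wh S=\sum s_j^{-1}\wt e_j\wh e_j^{\,*},
\]
and let $G_N=\sum_{j,k\le N}\alpha_{j,k}\wh e_j\wt e_k^{\,*}$. One of
$\wh S,\wt S$ is a product of two Hilbert--Schmidt operators and the other is
Hilbert--Schmidt. Hence $\EE\|\wh SG_N\wt S-Q_\omega\|_{\rm tr}^2\to0$. It
follows that $F_\delta(z)/F_0(z)$ is the limit in probability of
\[
\det(1+\delta A_z^{-1}G_N)=
\det\big(\operatorname{diag}(s_j/\delta)+(\alpha_{j,k})\big)_{j,k\le N}
\prod_{j\le N}(\delta/s_j).
\]
Testing $A_z$ on a coherent state gives $s_1=\cO(1)$. Moreover
\[
\sum_j(1+s_j^2/\delta^2)^{-1/2}\le\tr(A_z^*A_z+1)^{-1/2}
\le\|\wt A_z^{-1}\|_{\rm tr}\big(1+\|\wt A_z-A_z\|\big)=\cO(h^{-n}).
\]
So Proposition \ref{ga1} applies for every $N$, with $\Lambda=C/(h^n\delta)$. By
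\eqref{fr.3}, the numbers
$\sup_{t\ge1}\big(\sum_{j\le N}\ln(1+t\delta^2/s_j^2)-t\big)$ increase to
$\Phi(z)-\ln|F_0(z)|^2$. Fatou's lemma now gives
\[
\EE\exp\Big(\frac14\big|\ln|F_\delta(z)|^2-\Phi(z)\big|\Big)\le C(h^n\delta)^{-3}.
\]
This holds for almost every $z$, and \eqref{ga.5} follows from the inequalities
of Jensen and Markov.
\end{proof}

\section{Some resolvent calculus}\label{rc}

From now on we fix $0<\gamma<1/4$ and write
\[
\lambda=h^{-\gamma},\qquad T=h\lambda .
\]
We often use that $\ell=\cO(\lambda)$. In this section we treat the range
$t\ge T$, where symbolic calculus applies. The expansion is of the same nature as
those in \cite[Section 4]{HaSj}, but we need to know how its terms depend on the
symbol.

\begin{lemma}\label{rc1}
Assume {\rm(E)}, and put $w=|b|^2+t$, $r_0=1/w$. There are functions
$r_1,r_2,\dots$ with the following properties. Each $r_k$ is a universal linear
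combination of terms
\begin{equation}\label{rc.1}
c[b]\,b^i\,\overline b^j\,w^{-l},\qquad d+i+j=2l-2,\quad d\le2k,
\end{equation}
where $c[b]$ is a product of $d$ derivatives of positive order of $b$ and
$\overline b$. For every $N$ there is a $k_0$ such that, for $T\le t\le1$ and
$\chi$ bounded in $S(1)$,
\begin{equation}\label{rc.2}
(2\pi h)^n\tr\chi^wE_t(B)=\sum_{k<k_0}h^kI_k(b,t)+\cO(h^N),\qquad
I_k(b,t)=t\int\chi r_k\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let ${\cal D}_jr$ be the coefficient of $h^j$ in the formal expansion of
$\overline b\#b\#r$. It is a sum of products of derivatives of $\overline b$, $b$
and $r$, with $2j$ derivatives in all. Define $r_k$ by
$wr_k=-\sum_{j=1}^k{\cal D}_jr_{k-j}$. Differentiating a term
$c[b]b^i\overline b^jw^{-l}$ preserves $d+i+j-2l$ and raises $d$ by at most one.
So \eqref{rc.1} follows by induction.

By (E) we have $t\mu^2/C\le w\le C\mu^2$. Hence
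\begin{equation}\label{rc.3}
|\partial^\alpha r_k|\le Cw^{-1}(\mu^2/w)^{k+|\alpha|/2}
\le Ct^{-1-k-|\alpha|/2}\mu^{-2}.
\end{equation}
Thus $h^kr_k=\cO(h^{\gamma k-1})$ in $S_\varrho(\mu^{-2})$, with
$\varrho=(1-\gamma)/2$. The composition formula gives
\[
(B^*B+t)\sum_{k<k_0}h^kr_k^w=1+\cO(h^{\gamma k_0-1})
\]
in operator norm. Multiply on the left by $\chi^wE_t(B)$, which has trace norm
$\cO(h^{-n})$, and take the trace.
\end{proof}

\begin{lemma}\label{rc2}
Let $b_y$ be an affine function of finitely many real parameters $y$, with
coefficients bounded in $S(\mu)$. Assume that {\rm(E)} and {\rm(R)} hold
uniformly. Then for all $k$ and $\alpha$,
\[
|\partial_y^\alpha I_k(b_y,t)|\le Ct^{1-k}\ln(2/t),\qquad 0<t\le1 .
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_0^\infty(\CC)$ be equal to $1$ near $0$, with support so small
that the bound in (R) holds near the support of $\psi(b_y)$. On the support of
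$1-\psi(b_y)$ we have $|b_y|\ge\mu/C$. That part of $\int\chi r_k$ is therefore
bounded, together with its $y$-derivatives.

The rest is a sum of integrals $\int f\,\Theta(b_y)\,d\rho$ over a bounded set.
Here $f(y,\rho)$ has bounded derivatives, and
\[
\Theta(\zeta)=\psi(\zeta)\zeta^i\overline\zeta^j(|\zeta|^2+t)^{-l},\qquad
\|\Theta\|_{L^1(\CC)}\le Ct^{-k}\ln(2/t).
\]
By (R), the direct image of $d\rho$ under $b_y$ has a bounded density on the
support of $\psi$. So each such integral is $\cO(\|\Theta\|_{L^1})$. Again by
(R), there are real vector fields $X_\nu$ in the variable $\rho$, with bounded
derivatives in $(y,\rho)$, such that $X_\nu b_y=\partial_{y_\nu}b_y$ near the
support of $\psi(b_y)$. An integration by parts gives
\[
\partial_{y_\nu}\int f\,\Theta(b_y)\,d\rho
=\int\big(\partial_{y_\nu}f-\operatorname{div}(fX_\nu)\big)\Theta(b_y)\,d\rho .
\]
This is an integral of the same form, and we can iterate.
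\end{proof}

\begin{prop}\label{rc3}
Let $b$ satisfy {\rm(E)} and {\rm(R)}, let $b'=b+\cO(T)$ in $S(\mu)$, and let
$\chi$ be real and bounded in $S(1)$. Then, with $B=b^w$ and $B'=b'^w$,
\begin{gather}
\nu_t(B)\le Ch^{-n}T\ell=\cO(h^{1-n}\lambda^2),\qquad 0<t\le T,\label{rc.4}\\
\iota_T(B,\chi)-\iota_T(B',\chi)=\cO(h^{2-n}\lambda^3).\label{rc.5}
\end{gather}
If the segment $[z,z']$ lies in $\Omega_0$ and has length $\le h$, then
\begin{equation}\label{rc.6}
(U_T-W_0)(z)-(U_T-W_0)(z')=\cO(h^{2-n}\lambda^2).
\end{equation}
\end{prop}

\begin{proof}
The two lemmas give \eqref{rc.4} for $t=T$, and $\nu_t$ is increasing. For
\eqref{rc.5}, apply them to $b+y(b'-b)/T$, $0\le y\le T$, and to its complex
conjugate. Each term $h^kI_k$ varies by $\cO(T^2\ell)$.

For \eqref{rc.6} we take $\chi=1$ and note that
$t\partial_tW_t=(2\pi h)^{-n}I_0(a_z^0,t)$. By \eqref{fr.3} and \eqref{rc.2},
\begin{multline}\label{rc.7}
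(2\pi h)^n(U_T-W_0)=(2\pi h)^n(U_1-W_1)+\int_0^TI_0(a_z^0,t)\frac{dt}t\\
-\int_T^1\Big(I_0(a_z,t)-I_0(a_z^0,t)+\sum_{1\le k<k_0}h^kI_k(a_z,t)\Big)
\frac{dt}t+\cO(h^2).
\end{multline}
The $z$-gradient of the first term is $\cO(h)$ by \eqref{fr.4}. That of the
second is $\cO(T\ell)$ by Lemma \ref{rc2}. That of the third is $\cO(h\ell^2)$,
by the same lemma applied to $a_z^0+y(a_z-a_z^0)/h$ with the parameters $\Re z$,
$\Im z$ and $y\in[0,h]$.
\end{proof}

\section{Intertwining with model operators}\label{in}

We now turn to $t\le T$, where no expansion is available. Our substitute is the
extremal characterization of $E_t(B)$. It plays the same role as the extremal
characterization of Bergman kernels in R.~Berman's proof of the local holomorphic
Morse inequalities \cite{Berm}.

\begin{lemma}\label{in1}
Let $B$ and $\cA$ be closed, densely defined operators in Hilbert spaces $H$ and
${\cal H}$, with $E_t(B)$ and $E_t(B^*)$ of trace class. Let
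$V,V':H\to{\cal H}$ be bounded, with $V{\cal D}(B)\subset{\cal D}(\cA)$. Assume
that for some small $\varepsilon>0$,
\[
\|V^*V-1\|\le\varepsilon,\qquad\|V'^*V'-1\|\le\varepsilon,\qquad
\|\cA V-V'B\|\le\varepsilon\sqrt t .
\]
Then, with a universal constant $C$,
\[
\tr V^*E_t(\cA)V\ge(1-C\varepsilon)\nu_t(B),\qquad
\tr V'^*E_t(\cA^*)V'\le(1+C\varepsilon)\nu_t(B^*).
\]
\end{lemma}

\begin{proof}
Put $\|u\|_B^2=\|u\|^2+\|Bu\|^2/t$. Then
\begin{equation}\label{in.1}
(E_t(B)f|f)=\sup_{0\ne u\in{\cal D}(B)}|(u|f)|^2/\|u\|_B^2,
\end{equation}
and likewise for the other operators. We have
$\|Vu\|_{\cA}\le(1+C\varepsilon)\|u\|_B$. Using the test vectors $Vu$ in
\eqref{in.1} for $\cA$, we get
\[
V^*E_t(\cA)V\ge(1-C\varepsilon)\,V^*V\,E_t(B)\,V^*V ,
\]
which gives the first inequality.

Let $v\in{\cal D}(\cA^*)$. By duality, $V'^*v\in{\cal D}(B^*)$ and
$\|B^*V'^*v-V^*\cA^*v\|\le\varepsilon\sqrt t\|v\|$. Hence
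$\|V'^*v\|_{B^*}\le(1+C\varepsilon)\|v\|_{\cA^*}$, and
\[
|(v|V'f)|^2=|(V'^*v|f)|^2\le(1+C\varepsilon)(E_t(B^*)f|f)\,\|v\|_{\cA^*}^2 .
\]
By \eqref{in.1} this means that
$V'^*E_t(\cA^*)V'\le(1+C\varepsilon)E_t(B^*)$.
\end{proof}

In this section and the next we fix $M>0$ and a symbol $a$ satisfying (E) and
(R). For a bounded set $\cQ\subset S(\mu)$ we put
\[
\cB(\cQ)=\{(a+Tq)^w;\ q\in\cQ\}.
\]
The constants below, and the new bounded sets that we construct, depend on $a$
only through the bounds in (E) and (R). They do not depend on $h$.

\begin{prop}\label{in2}
Let $\cQ\subset S(\mu)$ be bounded. There exist a bounded set
$\cQ_1\subset S(\mu)$, an integer $J=\cO(1)$, operators
$B_0,\dots,B_J\in\cB(\cQ_1)$ and a partition of unity $1=\sum_0^J\chi_j$, with
$\chi_0-1,\chi_1,\dots,\chi_J$ real and bounded in $C_0^\infty(\R^{2n})$, such
that
\begin{align*}
\nu_t(B)&\le\sum_j\tr\chi_j^wE_t(B_j)+Ch^{2-n}\lambda^{n+4},\\
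\nu_t(B^*)&\ge\sum_j\tr\chi_j^wE_t(B_j^*)-Ch^{2-n}\lambda^{n+4},
\end{align*}
for all $B\in\cB(\cQ)$ and $h^{2M}\le t\le T$.
\end{prop}

The point is that the models $B_j$ do not depend on $B$. They are obtained from
$a^w$ by a modification analogous to twisting $\overline\partial$ by a positive
line bundle. The intertwining operators come from a WKB construction with complex
phase, in the manner of H\"ormander \cite{Ho}. We carry it out for symbols rather
than for functions, and with the large parameter $\lambda$.

\begin{proof}
\emph{Step 1: the partition and the models.}
Write $Z=H_a=X+iY$, with $X$ and $Y$ real. By (R) there is a $c_0>0$ such that
$X$ and $Y$ are uniformly independent on the bounded set $\{|a|\le2c_0\}$. Cover
$\{|a|\le c_0\}$ by $J=\cO(1)$ balls of radius $r_1/2$, with centers $\rho_j$ in
that set. Let $O_j(r)$ be the open ball with center $\rho_j$ and radius $r$. If
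$r_1>0$ is a small enough constant, then $|a|\le2c_0$ on $O_j(3r_1)$, and there
is a real $1$-form $\theta_j$ with bounded linear coefficients such that
\[
d\theta_j(X,Y)\ge1/2\quad\hbox{on }O_j(3r_1).
\]
Indeed, take $\theta_j=y_1dy_2$, where the linear forms $y_1,y_2$ are dual to
$X(\rho_j),Y(\rho_j)$.

For $j\ge1$, let $\psi_j=\exp(-1/(r_1^2-|\rho-\rho_j|^2))$ in $O_j(r_1)$, and
$\psi_j=0$ elsewhere. Let $\psi_0=\vartheta(a)^2$, where
$0\le\vartheta\in C^\infty(\CC)$ vanishes near $0$ and equals $1$ outside
$D(0,c_0)$. Put $\chi_j=\psi_j/\sum_0^J\psi_i$. Then $\chi_0^{1/2}$ is bounded in
$S(1)$, and
\begin{equation}\label{in.2}
|\partial^\alpha\chi_j|\le C_\alpha\chi_j^{1-\gamma},\qquad j\ge1 .
\end{equation}

For $q\in\cQ$, let $\theta_q$ be the real $1$-form on $O_j(3r_1)$ which satisfies
$\theta_q(X)=\Re q$, $\theta_q(Y)=\Im q$ and vanishes on the orthogonal
complement of $X,Y$. These forms are bounded in $C^\infty$. Choose $C_1$ so large
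that for all $q\in\cQ$ the form $\theta=\theta_q+C_1\theta_j$ satisfies
$d\theta(X,Y)\ge1$. Let $q_j$ be bounded in $C_0^\infty$ and equal to
$-C_1\theta_j(Z)$ on $O_j(3r_1)$, and let $q_0=0$. We put $b_j=a+Tq_j$ and
$B_j=b_j^w$. For $j\ge1$ we then have
\begin{equation}\label{in.3}
q-q_j=\theta(Z),\qquad d\theta(X,Y)\ge1\qquad\hbox{on }O_j(3r_1).
\end{equation}

Now fix $b=a+Tq$ with $q\in\cQ$, put $B=b^w$, and let $N$ be large. In Steps 2 to
4 we also fix $j\ge1$.

\smallskip
\emph{Step 2: the phase.}
Let $k_1$ be a large integer, let $c\in O_j(2r_1)$ and write $v=\rho-c$. We
construct a polynomial $\phi_c$ in $v$, whose coefficients are bounded in
$C^\infty$ as functions of $c$, such that
\begin{equation}\label{in.4}
Z\phi_c-(q-q_j)=\cO(|v|^{k_1}),\qquad
|v|^2/C\le\Im\phi_c\le C|v|^2\quad\hbox{for }|v|\le r_2 .
\end{equation}
Here $r_2<r_1/2$ is a small positive constant.

Let $\sigma$ be the constant $2$-form $d\theta(c)$. The first order Taylor
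polynomial of $\theta$ at $c$ differs from $\frac12\sigma(v,\cdot)$ by a closed
form. Hence
\[
\theta=d\phi'+\tfrac12\sigma(v,\cdot)+\cO(|v|^2),
\]
where $\phi'$ is a real polynomial of degree $\le2$ vanishing at $c$. Write
$v=v_1X(c)+v_2Y(c)+v'$, with $v'$ orthogonal to $X(c)$ and $Y(c)$, and put
$\zeta=v_1+iv_2$. Then $Z(c)=2\partial_{\overline\zeta}$ and
\[
\sigma(v,Z(c))=i\beta\zeta+\sigma(v',Z(c)),\qquad\beta=\sigma(X(c),Y(c))\ge1 .
\]
The quadratic form
\[
\phi''=\frac{i\beta}4|\zeta|^2+\frac14\overline\zeta\,\sigma(v',Z(c))+iC_2|v'|^2
\]
satisfies $Z(c)\phi''=\frac12\sigma(v,Z(c))$. Its imaginary part is uniformly
positive definite if $C_2$ is large. By \eqref{in.3},
$Z(\phi'+\phi'')=q-q_j+\cO(|v|^2)$.

Define a linear map ${\cal I}$ on polynomials by
\[
{\cal I}\big(\overline\zeta^kf(\zeta,v')\big)
=\overline\zeta^{k+1}f(\zeta,v')/(2k+2).
\]
It is a right inverse of $Z(c)$. On polynomials of degree $<k_1$, let ${\cal T}f$
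be the Taylor polynomial of degree $<k_1$ of $Z{\cal I}f$. The map ${\cal T}-1$
raises the order of vanishing at $v=0$, so it is nilpotent. Hence ${\cal T}^{-1}$
is bounded, depends smoothly on $c$ and does not lower the order of vanishing. We
can therefore find $f=\cO(|v|^2)$ such that $\phi_c=\phi'+\phi''+{\cal I}f$
satisfies the first part of \eqref{in.4}. Since ${\cal I}f=\cO(|v|^3)$, the
second part holds too.

\smallskip
\emph{Step 3: the amplitude.}
Let $u$ be bounded in $C^\infty$ and supported in $|v|\le r_2$. Then
$g=e^{i\lambda\phi_c}u$ is bounded in $S_\gamma(1/\mu)$. Expanding the
compositions to a sufficiently high order, we get, modulo $\cO(h^N)$ in
$S_\gamma(1)$,
\begin{equation}\label{in.5}
b_j\#g-g\#b=e^{i\lambda\phi_c}\Big(T\big(Z\phi_c-(q-q_j)\big)u
+\frac hi\big(Zu+h\lambda^2{\cal R}u\big)\Big).
\end{equation}
Here ${\cal R}$ is a differential operator with coefficients bounded in
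$C^\infty$. It collects the term $\frac{hT}{2i}H_{q_j+q}g$ and the terms with a
factor $h^k$, $k\ge2$, each of which contains $k$ derivatives of $g$.

Since $h\lambda^2\to0$ and ${\cal T}$ is invertible, there is a polynomial
$f_c=\cO(h\lambda^2)$ of degree $<k_1$, depending continuously on $c$, such that
\[
(Z+h\lambda^2{\cal R})(1+{\cal I}f_c)=\cO(|v|^{k_1}).
\]
Let $\chi_*\in C_0^\infty(\{|v|<r_2\})$ be real and equal to $1$ near $0$. Put
\[
g_c=\chi_*(v)\,e^{i\lambda\phi_c}(1+{\cal I}f_c),\qquad G_{j,c}=g_c^w .
\]
For $g=g_c$, the large bracket in \eqref{in.5} is bounded in $C^\infty$ and is
$\cO(|v|^{k_1})$. By \eqref{in.4}, the right hand side of \eqref{in.5} is then
$\cO(\lambda^{-k_1/2})$ in $S_\gamma(1)$. We take $k_1\ge2N/\gamma$ and obtain,
in operator norm,
\begin{gather}
B_jG_{j,c}-G_{j,c}B=\cO(h^N),\label{in.6}\\
G_{j,c}^*G_{j,c},\ \ G_{j,c}G_{j,c}^*
=\big(\chi_*^2e^{-2\lambda\Im\phi_c}\big)^w+\cO(h\lambda^2).\label{in.7}
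\end{gather}

\smallskip
\emph{Step 4: superposition.}
Let $f$ be smooth, with support in the closure of $O_j(r_1)$. By \eqref{in.4} and
Laplace's method,
\[
\lambda^n\int\chi_*(\rho-c)^2e^{-2\lambda\Im\phi_c(\rho)}f(c)\,dc
\sim\sum_{k\ge0}\lambda^{-k}(D_kf)(\rho)\quad\hbox{in }C_0^\infty .
\]
The $D_k$ are differential operators with coefficients bounded in $C^\infty$, and
$D_0$ is multiplication by a function $\ge1/C$. Solving recursively, we find a
real function $f=\sum_{k\le1/\gamma}\lambda^{-k}f_k$ for which the left hand side
is $\chi_j+\cO(h)$ in $C_0^\infty$. Here $f_0=\chi_j/D_0$, and every $f_k$ is
obtained by applying a differential operator to $\chi_j$. By \eqref{in.2},
\[
f\ge\chi_j/C-Ch^\gamma\chi_j^{1-\gamma}\ge-C'h ,
\]
because the middle expression can be negative only where $\chi_j=\cO(h)$. Let
$d\pi_j$ be the positive measure $\lambda^n\max(f(c),0)\,dc$, whose mass is
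$\cO(\lambda^n)$. From \eqref{in.7} we get
\begin{equation}\label{in.8}
\int G_{j,c}^*G_{j,c}\,d\pi_j,\ \ \int G_{j,c}G_{j,c}^*\,d\pi_j
=\chi_j^w+\cO(h\lambda^{n+2}).
\end{equation}

\smallskip
\emph{Step 5: the elliptic region.}
Let $G_0=(\chi_0^{1/2})^w$. The symbol of $B_0G_0-G_0B$ is $\cO(T)$ in $S(\mu)$.
Choose $0\le\vartheta_1\in C_0^\infty(\CC)$, equal to $1$ near $0$, with support
disjoint from that of $\vartheta$. The operator
${\cal E}=B^*B+\vartheta_1(a)^w$ has an elliptic symbol in $S(\mu^2)$. Put
\[
G_0'=G_0+(B_0G_0-G_0B){\cal E}^{-1}B^* .
\]
Then, in operator norm,
\begin{equation}\label{in.9}
\begin{gathered}
G_0'=G_0+\cO(T),\\
B_0G_0-G_0'B=(B_0G_0-G_0B){\cal E}^{-1}\vartheta_1(a)^w=\cO(h^\infty).
\end{gathered}
\end{equation}
The last estimate holds because the support of $\vartheta_1(a)$ is bounded and at
a distance $\ge1/C$ from that of $\chi_0$.

\smallskip
\emph{Step 6: conclusion.}
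Let ${\cal H}=L^2\oplus\bigoplus_{j\ge1}L^2(d\pi_j;L^2)$, and let $\cA$ act as
$B_j$ in the summand of index $j$. Define
\[
Vu=\big(G_0u,(G_{j,c}u)_{j,c}\big),\qquad V'u=\big(G_0'u,(G_{j,c}u)_{j,c}\big).
\]
Take $N\ge M+1$. By \eqref{in.6}, \eqref{in.8} and \eqref{in.9}, Lemma \ref{in1}
applies for $t\ge h^{2M}$, with $\varepsilon=Ch\lambda^{n+2}$. The cyclicity of
the trace and \eqref{in.8} give
\[
\tr V^*E_t(\cA)V=\sum_j\tr\big(\chi_j^w+\cO(\varepsilon)\big)E_t(B_j),
\]
and the same formula holds with $V'$, $\cA^*$, $B_j^*$ in place of $V$, $\cA$,
$B_j$. By \eqref{rc.4}, all the errors are
$\cO(\varepsilon h^{1-n}\lambda^2)=\cO(h^{2-n}\lambda^{n+4})$.
\end{proof}

\section{Stability of the number of small singular values}\label{st}

Subtracting the two inequalities in Proposition \ref{in2} produces localized
indices. We estimate them by using that $\ln\det(B^*B+t)$ is formally convex
along the curve $s\mapsto e^{sX}Be^{-sX}$ when $X$ is selfadjoint. In finite
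dimensions this is an instance of the convexity of G.~Kempf and L.~Ness
\cite{KeNe}.

\begin{lemma}\label{st1}
Let $\cQ_1\subset S(\mu)$ be bounded, and let $\chi$ be real and bounded in
$C_0^\infty(\R^{2n})$. There is a bounded set $\cQ_2\supset\cQ_1$ with the
following property. For every $B\in\cB(\cQ_1)$ there is a $B'\in\cB(\cQ_2)$ such
that, for $h^{2M}\le t\le T$,
\[
\iota_t(B,\chi)-\iota_T(B,\chi)\le\frac1{2\lambda}\int_t^T
\big(\nu_\tau(B)-\nu_\tau(B')\big)\frac{d\tau}\tau+Ch^{2-n}\lambda^3 .
\]
\end{lemma}

\begin{proof}
Let $X=\chi^w$. For $k\ge1$, the symbol of $\operatorname{ad}_X^kB$ is $\cO(h^k)$
in the Schwartz space. With $k_0$ large, put
\[
B(s)=\sum_{k<k_0}\frac{s^k}{k!}\operatorname{ad}_X^kB,\qquad0\le s\le\lambda .
\]
These operators belong to $\cB(\cQ_2)$ for some bounded set $\cQ_2$, and
$\partial_sB(s)=[X,B(s)]+\cO(T^{k_0})$ in operator norm.

For $h^{2M}\le\tau\le T$, write
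\[
E=E_\tau(B(s)),\qquad E_*=E_\tau(B(s)^*),\qquad
R=B(s)^*(B(s)B(s)^*+\tau)^{-1}.
\]
On the natural domains we have
\[
RB(s)=1-E,\qquad B(s)R=1-E_*,\qquad B(s)E=E_*B(s)=\tau R^*.
\]
Moreover $\tau R^*R=E_*(1-E_*)$ and $\|R\|\le\tau^{-1/2}$. We differentiate the
resolvents, using the notation $2\Re Y=Y+Y^*$:
\begin{align*}
\partial_sE&=-2\Re\big(R\,\partial_sB(s)\,E\big)
\equiv2\Re\big((1-E)XE-\tau RXR^*\big),\\
\partial_sE_*&=-2\Re\big(E_*\,\partial_sB(s)\,R\big)
\equiv2\Re\big(\tau R^*XR-E_*X(1-E_*)\big).
\end{align*}
Here $\equiv$ means equality up to $\cO(T^{k_0}h^{-M-n})$ in trace norm. We
choose $k_0$ so that this error is $\cO(h^2)$.

Take the trace of the first formula. Since $\tau\partial_\tau E=E(1-E)$, and
likewise for $E_*$, we get
\begin{equation}\label{st.1}
\partial_s\nu_\tau(B(s))=2\tau\partial_\tau\iota_\tau(B(s),\chi)+\cO(h^2).
\end{equation}
The two formulas together give
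\[
\tfrac12\partial_s\iota_\tau(B(s),\chi)=\tr\big(X(1-E)XE+XE_*X(1-E_*)
-2\tau XRXR^*\big)+\cO(h^2).
\]
The orthogonal projection onto the graph of $\tau^{-1/2}B(s)$ is
\[
\Pi=\begin{pmatrix}E&\sqrt\tau R\\ \sqrt\tau R^*&1-E_*\end{pmatrix}.
\]
If $X$ acts diagonally on $L^2\oplus L^2$, the last trace is equal to
$\tr X(1-\Pi)X\Pi=\|(1-\Pi)X\Pi\|_{\rm HS}^2$. Consequently
\begin{equation}\label{st.2}
\partial_s\iota_\tau(B(s),\chi)\ge-Ch^2 .
\end{equation}

Put $B'=B(\lambda)$. We use first \eqref{st.2} with $\tau=t$, and then
\eqref{st.1} integrated against $ds\,d\tau/\tau$:
\begin{align*}
\iota_t(B,\chi)&\le\frac1\lambda\int_0^\lambda\iota_t(B(s),\chi)\,ds+Ch^2\lambda\\
&=\frac1\lambda\int_0^\lambda\iota_T(B(s),\chi)\,ds
+\frac1{2\lambda}\int_t^T\big(\nu_\tau(B)-\nu_\tau(B')\big)\frac{d\tau}\tau
+\cO(h^2\lambda).
\end{align*}
It remains to apply \eqref{rc.5} to $B$ and $B(s)$.
\end{proof}

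\begin{theo}\label{st2}
For every bounded set $\cQ\subset S(\mu)$, the quantity
\[
\operatorname{osc}(\cQ)=\sup\big\{|\nu_t(B)-\nu_t(B')|;\ B,B'\in\cB(\cQ),\
h^{2M}\le t\le T\big\}
\]
is $\cO(h^{2-n}\lambda^{n+4})$.
\end{theo}

\begin{proof}
Let $B_j$ and $\chi_j$ be as in Proposition \ref{in2}, and let
$B,B'\in\cB(\cQ)$. By \eqref{fr.2} and \eqref{rc.5},
\[
\nu_t(B')-\nu_t(B'^*)=\sum_j\iota_T(B',\chi_j)
=\sum_j\iota_T(B_j,\chi_j)+\cO(h^{2-n}\lambda^3).
\]
Apply the first inequality of Proposition \ref{in2} to $B$ and the second one to
$B'$. This gives
\[
\nu_t(B)-\nu_t(B')\le\sum_j\big(\iota_t(B_j,\chi_j)-\iota_T(B_j,\chi_j)\big)
+Ch^{2-n}\lambda^{n+4}.
\]
By \eqref{fr.2}, the term with $j=0$ does not change if $\chi_0$ is replaced by
$\chi_0-1$. So Lemma \ref{st1} applies to every term. Since $B$ and $B'$ can be
exchanged, we have shown that for every bounded set $\cQ$ there are a bounded set
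$\cQ_2$ and a constant $C$ with
\[
\operatorname{osc}(\cQ)\le C\frac\ell\lambda\operatorname{osc}(\cQ_2)
+Ch^{2-n}\lambda^{n+4}.
\]
We iterate this a fixed number $k\ge2/\gamma$ of times. Then
$(\ell/\lambda)^k=\cO(h)$, and by \eqref{rc.4} the oscillation for the last
bounded set is $\cO(h^{1-n}\lambda^2)$.
\end{proof}

\section{Spectral asymptotics near regular values}\label{sa}

We first combine the deterministic estimates.

\begin{prop}\label{sa1}
Let $\delta$ satisfy \eqref{int.5} with $C$ large enough. If the segment $[z,z']$
lies in $\Omega_0$, then
\[
|(\Phi-W_0)(z)-(\Phi-W_0)(z')|\le Ch^{1-n}\lambda^{n+5}\big(|z-z'|+h\big).
\]
\end{prop}

\begin{proof}
After subdividing the segment we may assume that $|z-z'|\le h$. For $t\ge T$,
\eqref{fr.3}, \eqref{rc.4} and \eqref{int.5} give
\[
\partial_tU_t(z)\le\nu_T(A_z)/T\le Ch^{-n}\ell\le\delta^{-2}.
\]
Also $\delta^2\le T$. The supremum in \eqref{ga.4} can therefore be restricted to
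$\delta^2\le t\le T$, both at $z$ and at $z'$. For such $t$,
\[
U_t(z)-W_0(z)=U_T(z)-W_0(z)-\int_t^T\nu_\tau(A_z)\frac{d\tau}\tau .
\]
The symbol $(a_{z'}-a_z)/T$ is bounded in $S(\mu)$. So Theorem \ref{st2} with
$a=a_z$, together with \eqref{rc.6}, shows that the right hand side changes by
$\cO(h^{2-n}\lambda^{n+5})$ when $z$ is replaced by $z'$. This bound is uniform
in $t$. We subtract $t/\delta^2$ and take the supremum.
\end{proof}

To pass to eigenvalues, put $u=\ln|F_\delta|^2-W_0$. Let $\Gamma\subset K$ be a
Borel set and let $r>0$ be small. Mollify, at the scale $r/4$, the indicator
functions of $\{\operatorname{dist}(z,\Gamma)<r/2\}$ and
$\{\operatorname{dist}(z,\CC\setminus\Gamma)>r/2\}$. We obtain functions
$f_\pm\in C_0^\infty(\wt\Omega;[0,1])$ with $f_-\le1_\Gamma\le f_+$ and
$\nabla^kf_\pm=\cO(r^{-k})$, uniformly in $\Gamma$. Outside $(\partial\Gamma)_r$
they are locally constant and equal to $1_\Gamma$. Testing \eqref{fr.5} on them
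gives
\begin{equation}\label{sa.1}
R(\Gamma)\le\frac{\vol p^{-1}((\partial\Gamma)_r)}{(2\pi h)^n}
+\frac1{4\pi}\max_\pm\Big|\int u\,\Delta f_\pm\,L(dz)\Big| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $\gamma=\eta/(n+5)$, so that $h\lambda^{n+5}=h^{1-\eta}\le r$. Let
${\cal Z}$ be the set of points of $r(\Z+i\Z)$ at distance $<2r$ from $K_0$. It
has $\cO(r^{-2})$ elements, and $D(\zeta,r)\subset\Omega_0$ for
$\zeta\in{\cal Z}$. By Proposition \ref{sa1}, on $D(\zeta,r)$ the function
$\Phi-W_0$ differs from a constant $c_\zeta$ by $\cO(r^2h^{-n})$.

Apply \eqref{ga.5} to each of these discs, with $x=C_3r^2h^{-n}$. Outside an
event of probability
\[
\le Cr^{-2}(h^n\delta)^{-3}\exp(-C_3r^2h^{-n}/4),
\]
we then have
\begin{equation}\label{sa.2}
r^{-2}\int_{D(\zeta,r)}|u-c_\zeta|\,L(dz)\le Cr^2h^{-n}
\quad\hbox{for all }\zeta\in{\cal Z}.
\end{equation}
Since $r^2h^{-n}\ge\ell$, $r\ge h$ and $\delta\ge h^M$, the exceptional
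probability is $\le\exp(-r^2h^{-n})$ if $C_3$ is large enough.

Assume \eqref{sa.2}, and let $\partial\Gamma\subset K_0$. Let
$(\varphi_\zeta)$ be a partition of unity indexed by $r(\Z+i\Z)$, with
$\varphi_\zeta\in C_0^\infty(D(\zeta,r);[0,1])$ and
$\nabla\varphi_\zeta=\cO(1/r)$. Then
\[
\int u\,\Delta f_\pm\,L(dz)=\sum_\zeta\int(u-c_\zeta)
\operatorname{div}(\varphi_\zeta\nabla f_\pm)\,L(dz).
\]
Only the points $\zeta$ at distance $<2r$ from $\partial\Gamma$ contribute, and
each contributes $\cO(r^2h^{-n})$. For such a point, the set
$D(\zeta,3r)\cap(\partial\Gamma)_r$ contains a disc of radius $r$. The number of
these points is therefore at most $Cr^{-2}\area\,(\partial\Gamma)_r$. Finally,
$p_*(d\rho)$ has a bounded density near $K_0$, by \eqref{int.3}. Both terms in
\eqref{sa.1} are thus $\le Ch^{-n}\area\,(\partial\Gamma)_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $K=\overline\Gamma$, $K_0=\partial\Gamma$ and $r=h^{1-\eta}$. Condition
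\eqref{int.6} holds because $n\ge2$, and $\area\,(\partial\Gamma)_r=\cO(r)$.
\end{proof}

\begin{ex}\label{ex}
We show that the exponent $1-n$ cannot be improved. Let $n\ge2$,
$m=\langle\rho\rangle^2$ and
\[
P=\frac12\big((hD_1)^2+x_1^2\big)+\frac i2\sum_{j=2}^n\big((hD_j)^2+x_j^2\big),
\qquad\Gamma=\,]1,2[\,+\,i\,]1,2[\,.
\]
Here $\Sigma_\infty=\emptyset$, we can take for $\Omega$ a large disc, and all
points of the open first quadrant are regular values. The operator $P$ is normal.
The eigenvalues of $P/h$ lie in $\frac12(\Z+i\Z)$, and neither they nor their
multiplicities depend on $h$.

Let $1/h=k+y$, where $k$ is a large integer and $\frac1{10}\le y\le\frac15$. Then
$\partial\Gamma$ is at distance $\ge h/10$ from $\sigma(P)$, so $N(P,\Gamma)$ is
independent of $y$. Moreover $N(P_\delta,\Gamma)=N(P,\Gamma)$ whenever
$\delta\|Q_\omega\|<h/10$. Since $\EE\|Q_\omega\|_{\rm HS}^2=\cO(h^{-2n})$, this
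happens with probability $1-\cO(h^2)$ if $\delta\le h^{n+2}$.

On the other hand, the Weyl term is a positive constant times $(k+y)^n$. It
increases by at least $k^{n-1}/C$ between $y=\frac1{10}$ and $y=\frac15$. For one
of these two values of $y$ we therefore have $R(\Gamma)\ge h^{1-n}/C$, with
probability $1-\cO(h^2)$.
\end{ex}

\section{Spectral asymptotics without non-degeneracy}\label{gc}

In this section we prove Theorem \ref{th3}. Condition (R) is no longer available,
and Sections \ref{in} and \ref{st} are not used. The volume condition is avoided
by integrating in $z$ before integrating in $\rho$. We write $\|\cdot\|_1$ for
the norm in $L^1(\wt\Omega)$ and take $\gamma=\eta/5$. The hypotheses imply
$\delta^2\le h^n\le T$, $\ln(1/\delta)\ge\ell/2$ and
$T\ell\ln(1/\delta)\le\epsilon$.

Put $w_0=|a_z^0|^2+t$, for $0<t\le1$. Outside a fixed ball we have
$w_0\ge\mu^2/C$, and inside it $w_0\ge(|p-z|^2+t)/C$. By Fubini's theorem,
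\begin{equation}\label{gc.1}
\Big\|\int w_0^{-1}d\rho\Big\|_1\le C\ln\frac2t,\qquad
\Big\|\int\mu^2w_0^{-2}d\rho\Big\|_1\le\frac Ct .
\end{equation}
Let $T\le t\le1$ and apply Lemma \ref{rc1} with $b=a_z$ and $\chi=1$. We have
$w-w_0=\cO(h\mu^2)$, so $w$ and $w_0$ are of the same size. By \eqref{rc.3}, the
functions $r_0-1/w_0$ and $h^kr_k$, $k\ge1$, are $\cO(h\mu^2w_0^{-2})$. By
\eqref{gc.1}, the large bracket in \eqref{rc.7} is thus $\cO(h)$ in $L^1$.
Likewise $\|I_0(a_z^0,t)\|_1\le Ct\ln(2/t)$ for all $0<t\le1$.

The identity \eqref{rc.7} uses only (E), and it remains valid when $T$ is
replaced by any number in $[T,1]$. Together with \eqref{fr.4} and \eqref{rc.2},
it gives
\begin{equation}\label{gc.2}
\|U_t-W_0\|_1+\|\nu_t(A_z)\|_1\le Ch^{-n}\,t\ln(2/t),\qquad T\le t\le1 .
\end{equation}

Let $t_1=C_4\epsilon$, so that $T\le t_1\le1$. If $C_4$ is large enough, then for
$t\ge t_1$
\[
\partial_tU_t\le\nu_1(A_z)/t_1\le h^{-n}/\epsilon\le\delta^{-2}.
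\]
Hence $\Phi\le U_{t_1}$. In the other direction,
\[
\Phi\ge U_{\delta^2}-1\ge U_T-2\nu_T(A_z)\ln(1/\delta)-1 .
\]
Now \eqref{gc.2} shows that $\|\Phi-W_0\|_1\le Ch^{-n}\epsilon\ln(1/\epsilon)$.

Finally, apply \eqref{ga.5} with $D=\wt\Omega$ and $x=8\epsilon h^{-n}$. Since
$\epsilon h^{-n}\ge h^{-\eta}\ln(1/\delta)$, the right hand side of \eqref{ga.5}
is $\le\exp(-\epsilon h^{-n})$ for small $h$. Outside the exceptional event, the
function $u=\ln|F_\delta|^2-W_0$ satisfies
\[
\|u\|_1\le Ch^{-n}\epsilon\ln(1/\epsilon).
\]
Theorem \ref{th3} follows from \eqref{sa.1}, because
$\Delta f_\pm=\cO(r^{-2})$.\hfill$\Box$

\end{document}
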